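\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\fL}{\mathfrak{L}}
\renewcommand{\star}{\circledast}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A short parametrix construction\\ for a class of L\'evy-type processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Knopova and Kulik proved that a symmetric L\'evy generator with a lower order,
state dependent jump perturbation defines a strong Feller process, whose
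transition density is differentiable in time and obeys intrinsic upper and lower
bounds. We give a short self-contained proof. The parametrix series is estimated
in one Sobolev norm, and the pointwise bounds are read off at the end.
\end{abstract}

\section{Introduction}

We study the equation
\begin{equation}\label{eq}
\partial_t f(t,x)=Lf(t,x),\qquad t>0,\ x\in\R,
\end{equation}
where $L=L(D)+\fL$ acts on $f\in C^2_\infty(\R)$ by
\begin{equation}\label{L}
L(D)f(x)=\int_\R \Delta_uf(x)\,\mu(du),\qquad
\fL f(x)=\int_\R \Delta_uf(x)\,m(x,u)\,\mu(du).
\end{equation}
Here $\Delta_uf(x)=\frac12\big(f(x+u)+f(x-u)\big)-f(x)$, $\mu\ne0$ is a symmetric
L\'evy measure, and $m\ge0$ is a Borel function, even in $u$ and small for small
$u$. By symmetry, \eqref{L} are the usual principal value integrals of
$f(x+u)-f(x)$.

Under a single scaling condition on $\mu$, which allows purely atomic measures,
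Knopova and Kulik \cite{KK} constructed a kernel $p_t(x,y)$ for \eqref{eq} and
showed that
\begin{equation}\label{Tt}
T_tf(x)=\int_\R p_t(x,y)f(y)\,dy,\qquad T_0f=f,
\end{equation}
is the Feller semigroup associated with $L$. Their upper bound for $p_t$ is a
\emph{compound kernel}, that is, a rescaled bump function convolved with a
probability measure. Much of their proof consists in carrying such pointwise
bounds through iterated convolutions, first for the kernel and then for its time
derivative. The link with $L$ needs a further argument, based on approximate
fundamental solutions and a maximum principle for them.

Our proof rests on the observation that a compound kernel bound follows from a
bound on the norm
\begin{equation}\label{norm}
[k]_t=\|k\|_1+\rho_t^{-1}\|k'\|_1,
\end{equation}
where $1/\rho_t$ is the spatial scale of the process at time $t$. These norms are
submultiplicative under convolution, up to a constant. The whole series is
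therefore controlled by Young's inequality and one Dirichlet integral. The time
derivatives come from Cauchy's formula, and the link with $L$ comes from the
bounded perturbation theorem. We use no result of \cite{KK} and assume no
heat kernel estimate.

Section~\ref{s2} describes the method and states the results. The kernel is
constructed in Section~\ref{s3}, its regularity is proved in Section~\ref{s4},
and Section~\ref{s5} identifies the process. Section~\ref{s6} contains examples.
The Appendix treats a refinement under tail conditions on $\mu$; the main
theorems do not depend on it.

\subsection{Notation}

For kernels we write
\[
(F*G)(x,y)=\int_\R F(x,z)G(z,y)\,dz,\qquad (F\star G)_t=\int_0^tF_{t-s}*G_s\,ds .
\]
For functions and measures on $\R$, $*$ is the ordinary convolution, and
$\hat k(\xi)=\int e^{i\xi v}k(v)\,dv$. The spaces $B_b$, $C_b$, $C_\infty$ consist
of the functions on $\R$ that are bounded Borel, bounded continuous, and continuous
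vanishing at infinity, respectively. We write $f\in C^2_\infty$ if
$f,f',f''\in C_\infty$, and $C_c^\infty$ is the space of test functions. The
constant $C$ may change from line to line.

\section{Settings and the main results}\label{s2}

\subsection{Outline of the method}

The L\'evy process generated by $L(D)$ has exponent and density
\begin{equation}\label{g}
q(\xi)=\int_\R(1-\cos\xi u)\,\mu(du),\qquad
g_t(v)=\frac1{2\pi}\int_\R e^{-i\xi v-tq(\xi)}\,d\xi .
\end{equation}
Denote its semigroup by $S_t$. Let $p^0_t(x,y)=g_t(y-x)$, and let
\[
\Phi_t(x,y)=\int_\R(\Delta_ug_t)(y-x)\,m(x,u)\,\mu(du)
\]
be the kernel of $\fL S_t$. Levi's parametrix method (see \cite{Fr}) proposes
\begin{equation}\label{series}
p=p^0+p^0\star\Psi,\qquad \Psi=\sum_{n\ge1}\Phi^{\star n}.
\end{equation}
We dominate $\Phi_t(x,y)$ by a function of $y-x$ alone. This turns each term of
\eqref{series} into an ordinary convolution, which we estimate in the norm
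\eqref{norm}. The same calculation applies to $wL$ for complex $w$ near $1$, and
this gives smoothness in time. For the justification we remove the small jumps
from $\fL$. Then \eqref{series} is the expansion of a bounded perturbation, and
the properties we need survive in the limit.

\subsection{Overview of the problem}

The closest work is \cite{KK}, whose results we reprove. It relies on the
pointwise estimates for $g_t$ from \cite{KK12}. The method is developed in
\cite{KK17} for H\"older continuous coefficients of the leading order, and
Minecki and Szczypkowski \cite{MS} give an abstract version of the parametrix
method with approximate solutions. Chen and Wang \cite{CW} obtain sharp two-sided
bounds for measurable non-local perturbations of the fractional Laplacian.
K\"uhn and Kunze \cite[Theorem 1.1]{KuK} prove the Feller property and
well-posedness for measurable perturbations of general Feller generators. Their
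theorem does not concern pointwise bounds. It also separates the orders of the two
operators by a fixed H\"older index, which need not be possible here when $q$
oscillates between two powers.

Several ingredients below are known. Estimating derivatives of $g_t$ by splitting
the jumps at size $1/\rho_t$ is the method of Schilling, Sztonyk and Wang
\cite{SSW}; see also \cite{KK12}. Positivity is obtained by approximating the
perturbation in \cite{CW} and \cite{KuK} as well. The resolvent argument for
uniqueness goes back to Stroock and Varadhan \cite{SV}, and to Komatsu \cite{Ko}
for perturbed stable generators. Complex time is a standard device for analytic
semigroups, and Lemma~\ref{gen}(ii) is the elementary embedding of $W^{1,1}$ into
Wiener's amalgam space. Our contribution is to use \eqref{norm} on the majorant of
the series, so that these tools suffice for the complete result.

\subsection{Main results}

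Put
\[
q^U(\xi)=\int_\R\big((\xi u)^2\wedge1\big)\,\mu(du),\qquad
q^L(\xi)=\int_{|\xi u|\le1}(\xi u)^2\,\mu(du),
\]
so that $q^L/3\le q\le2q^U$. Throughout the paper we make the assumptions of
\cite{KK}.
\begin{itemize}
\item[\textbf{A1.}] For some $\beta>1$ and all large $|\xi|$,
$q^U(\xi)\le\beta q^L(\xi)$.
\item[\textbf{A2.}] $m(x,u)=m(x,-u)\ge0$.
\item[\textbf{A3.}] $m(x,u)\le c(1\wedge|u|^\epsilon)$ for some $c,\epsilon>0$.
\end{itemize}
Define $\rho_t>0$ by $q^U(\rho_t)=1/t$; Section~\ref{s31} shows that this is
possible for all $t>0$. Fix an arbitrary time horizon $\tau>0$. Constants may
depend on $\mu,c,\epsilon,\tau$. The two main theorems are Theorems~\ref{t1}
and~\ref{t2}.

\begin{theorem}\label{t1}
The kernel $p_t(x,y)$ is well defined. All integrals in \eqref{series} converge
absolutely at every point, and the series converges absolutely and uniformly on
$[t_0,\tau]\times\R^2$ for each $t_0>0$.
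\end{theorem}

\begin{proposition}\label{p1}
For every $k\ge0$ the derivative $\partial_t^kp_t(x,y)$ exists and is continuous
on $(0,\infty)\times\R^2$. There are probability measures $Q_t$ such that
\begin{equation}\label{upper}
|\partial_t^kp_t(x,y)|\le C_k\,t^{-k}\rho_t\,
\big(\I_{[-1,1]}(\rho_t\,\cdot)*Q_t\big)(y-x),\qquad t\le\tau,\ x,y\in\R .
\end{equation}
\end{proposition}

\begin{proposition}\label{p2}
For $t>0$, $T_t$ maps $B_b$ into $C_b$ and $C_\infty$ into $C_\infty$. For
$f\in C_\infty$, the map $t\mapsto T_tf\in C_\infty$ is continuous on $[0,\infty)$
and continuously differentiable on $(0,\infty)$, with derivative
$\int\partial_tp_t(\cdot,y)f(y)\,dy$.
\end{proposition}

\begin{theorem}\label{t2}
\begin{itemize}
\item[I.] $(T_t)$ is a conservative Feller semigroup. It defines a strong Feller
Markov process $X$ with transition density $p_t(x,y)$.
\item[II.] $X$ solves the martingale problem for $(L,C^2_\infty)$.
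\item[III.] This martingale problem is well posed. Whenever $(L,C^2_\infty)$ is an
operator in $C_\infty$, that is, $L(C^2_\infty)\subset C_\infty$, its closure is
the generator of $(T_t)$.
\end{itemize}
\end{theorem}

\begin{proposition}\label{p3}
There are $d_1,d_2>0$ such that $p_t(x,y)\ge d_1\rho_t(1-d_2\rho_t|y-x|)_+$ for
$t\le\tau$ and $x,y\in\R$. Moreover, $d_1\rho_t\le p_t(x,x)\le C\rho_t$.
\end{proposition}

With information on the tails of $\mu$, a single kernel can replace the compound
one.

\begin{theorem}\label{t3}
Let $h:[1,\infty)\to(0,\infty)$ be non-increasing with $h(v)\le Ch(2v)$, and
suppose that
\begin{equation}\label{tail}
t\mu\{u:\ v<\rho_tu\le v+1\}\le Ch(v),\qquad v\ge1,\ t\le1 .
\end{equation}
Then $p_t(x,y)\le C\rho_t\,h(1\vee\rho_t|y-x|)$ for $t\le1$ and $x,y\in\R$.
\end{theorem}

\begin{remark}
a) The upper bounds of \cite{KK} have the function $e^{-d|v|\log(1+|v|)}$ in place
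of $\I_{[-1,1]}(v)$, so they follow from \eqref{upper}. Each of the two sets of
tail conditions in \cite{KK} implies the hypotheses of Theorem~\ref{t3}, whose
conclusion implies the bell-like estimate given there. The case
$\int(1\wedge|u|^\epsilon)\,\mu(du)<\infty$ needs no separate treatment.

b) Two assertions of \cite{KK} need correction as printed. First, $T_t$ cannot map
$B_b$ into $C_\infty$, because $T_t1=1$. Second, the assertion on the closure
presupposes $L(C^2_\infty)\subset C_\infty$. This inclusion holds by dominated
convergence if $m(\cdot,u)$ is continuous for $\mu$-a.e.\ $u$, but it does not
follow from \textbf{A1}--\textbf{A3}. Indeed, if
$m(x,u)=(1\wedge|u|^\epsilon)\I_{\{x>0\}}$ and $f$ has a strict global maximum at
$0$, then $Lf$ jumps at $0$. Everything else, including well-posedness, is proved
here for merely measurable $m$.
\end{remark}

\section{Construction of the parametrix series. Proof of Theorem~\ref{t1}}\label{s3}

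\subsection{Generic calculation}\label{s31}

By \textbf{A1} and $\mu\neq0$, we have $q^L(r)>0$ for large $r$. Since
$r^{-2}q^L(r)$ is non-increasing, $q^L$ is bounded away from $0$ on compact subsets
of $(0,\infty)$. Hence \textbf{A1} holds on any given half-line $[r_1,\infty)$,
$r_1>0$, once $\beta$ is enlarged. Put $\alpha=2/\beta$. Fubini's theorem gives
\[
q^U(r)=\int_0^r 2q^L(s)\,\frac{ds}s .
\]
So $q^U$ is continuous and strictly increasing on $[0,\infty)$, and
$r^{-\alpha}q^U(r)$ is non-decreasing on $[r_1,\infty)$. It follows that $\rho_t$
is defined and decreasing for all $t>0$. Also, $q$ grows at least like a power, so
$g_t$ in \eqref{g} is defined for all complex $t$ with $\operatorname{Re}t>0$.
Taking $r_1=\rho_\tau$, we obtain for $t\le\tau$
\begin{equation}\label{scale}
\beta t\,q^L(r\rho_t)\ge t\,q^U(r\rho_t)\ge r^\alpha\quad(r\ge1),
\qquad\text{and hence}\qquad \rho_{t/2}\le K\rho_t,\quad K=2^{1/\alpha}.
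\end{equation}

Let $W$ be the space of absolutely continuous $k:\R\to\mathbb C$ with
$k,k'\in L^1$, equipped with the norms \eqref{norm}. Passing from $k$ to $|k|$
does not increase these norms, and they satisfy Minkowski's integral inequality.

\begin{lemma}\label{gen}
Let $k,l\in W$ and $t\le\tau$.
\begin{itemize}
\item[(i)] $[k*l]_t\le K[k]_s[l]_{t-s}$ for $0<s<t$.
\item[(ii)] For every $v\in\R$,
\[
|k(v)|\le\rho_t\int_{|z-v|\le1/\rho_t}\big(|k(z)|+\rho_t^{-1}|k'(z)|\big)\,dz
\le\rho_t[k]_t .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) By symmetry we may assume $s\ge t/2$, so that $\rho_s\le K\rho_t$. Since
$(k*l)'=k'*l$, Young's inequality gives $[k*l]_t\le[k]_t\|l\|_1\le K[k]_s\|l\|_1$.

(ii) Let $I=[v-1/\rho_t,v+1/\rho_t]$, and average $|k(v)|\le|k(z)|+\int_I|k'|$
over $z\in I$.
\end{proof}

\subsection{Estimation of $\Phi_t(x,y)$}

From now on $w$ ranges over the disc $\mathbb D=\{w\in\mathbb C:|w-1|\le1/2\}$, and
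all estimates are uniform in $w\in\mathbb D$ and $t\le\tau$. Theorem~\ref{t1}
needs only $w=1$.

\begin{lemma}\label{levy}
For every $j\ge0$, $\|g_{wt}^{(j)}\|_1\le C_j\rho_t^j$.
\end{lemma}

\begin{proof}
Separate the large and the small jumps:
\[
\Lambda_t(du)=t\I_{\{|\rho_tu|>1\}}\mu(du),\qquad
\psi_t(\xi)=t\int_{|\rho_tu|\le1}\big(1-\cos(\xi\rho_tu)\big)\,\mu(du).
\]
Then $tq(\xi)=\psi_t(\xi/\rho_t)+\Lambda_t(\R)-\hat\Lambda_t(\xi)$, so that
\begin{equation}\label{split}
g_{wt}=\rho_t\gamma(\rho_t\,\cdot)*P,\qquad\text{where}\quad
\hat\gamma=e^{-w\psi_t},\quad
P=e^{-w\Lambda_t(\R)}\sum_{n\ge0}\frac{w^n}{n!}\Lambda_t^{*n}.
\end{equation}
We have $\Lambda_t(\R)+tq^L(\rho_t)=tq^U(\rho_t)=1$. Hence $P$ has total variation
at most $e^{3/2}$, and
\[
|\psi_t'(\xi)|\le|\xi|,\qquad |\psi_t^{(j)}(\xi)|\le1\quad(j\ge2).
\]
Moreover $\psi_t\ge0$, and for $|\xi|\ge1$ we get from \eqref{scale} that
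$\psi_t(\xi)\ge tq^L(\rho_t\xi)/3\ge|\xi|^\alpha/(3\beta)$. As
$\operatorname{Re}w\ge1/2$, the functions $e^{-w\psi_t}$ form a bounded subset of
the Schwartz space. So do their inverse Fourier transforms $\gamma$. Thus
$\|\gamma^{(j)}\|_1\le C_j$, and \eqref{split} gives the claim.
\end{proof}

Let $\nu(du)=c(1\wedge|u|^\epsilon)\mu(du)$. By \textbf{A2} and \textbf{A3},
\begin{equation}\label{phi}
|w\Phi_{wt}(x,y)|\le\phi^w_t(y-x),\qquad\text{where}\quad
\phi^w_t(v)=|w|\int_\R|\Delta_ug_{wt}(v)|\,\nu(du).
\end{equation}

\begin{lemma}\label{Phi}
$[\phi^w_t]_t\le Ct^{\eta-1}$, where $\eta=\epsilon/(2+\epsilon)$.
\end{lemma}

\begin{proof}
Taylor's formula $\Delta_uk=\frac12\int_{|z|\le|u|}(|u|-|z|)k''(\cdot+z)\,dz$ gives
\[
\|\Delta_uk\|_1\le\min\big(2\|k\|_1,\ u^2\|k''\|_1\big).
\]
Apply this to $g_{wt}$ and $g_{wt}'$. By Lemma~\ref{levy},
$[\Delta_ug_{wt}]_t\le C(1\wedge\rho_t^2u^2)$. Now integrate against $\nu$ and
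split at $|u|=r\le1$:
\[
[\phi^w_t]_t\le C\big(r^\epsilon q^U(\rho_t)+\mu\{|u|>r\}\big)
\le C\big(r^\epsilon t^{-1}+r^{-2}\big).
\]
Choose $r=(t/\tau)^{1/(2+\epsilon)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t1}}

Let $\Sigma_n(t)=\{s_0,\dots,s_n>0:\ s_0+\dots+s_n=t\}$, with
$ds=ds_1\cdots ds_n$. The parametrix series for $wL$ is
\begin{equation}\label{pw}
p^w_t=p^0_{wt}+\sum_{n\ge1}\int_{\Sigma_n(t)}
p^0_{ws_0}*(w\Phi_{ws_1})*\dots*(w\Phi_{ws_n})\,ds .
\end{equation}
Replace every factor by its modulus. By \eqref{phi}, the $n$-th term at $(x,y)$ is
then at most $H^{w,n}_t(y-x)$, where
\[
H^{w,n}_t=\int_{\Sigma_n(t)}|g_{ws_0}|*\phi^w_{s_1}*\dots*\phi^w_{s_n}\,ds,
\qquad H^{w,0}_t=|g_{wt}| .
\]
Lemmas~\ref{gen}(i), \ref{levy} and \ref{Phi} give
\begin{equation}\label{key}
[H^{w,n}_t]_t\le C^{n+1}\int_{\Sigma_n(t)}(s_1\cdots s_n)^{\eta-1}\,ds
=C^{n+1}\frac{\Gamma(\eta)^n\,t^{n\eta}}{\Gamma(n\eta+1)} .
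\end{equation}
Omitting the first factor, we find in the same way a majorant of $\Phi^{\star n}_t$
with norm at most $C^n\Gamma(\eta)^nt^{n\eta-1}/\Gamma(n\eta)$. Both bounds are
summable in $n$, and Lemma~\ref{gen}(ii) turns them into bounds on the supremum.
This proves the theorem, and $p=p^1$ by Fubini's theorem. \qed

\medskip
Put $H^w_t=\sum_{n\ge0}H^{w,n}_t$ and $R_t=\sum_{n\ge1}H^{1,n}_t$. We have shown
that
\begin{align}
|p^w_t(x,y)|&\le H^w_t(y-x), & [H^w_t]_t&\le C,\label{H}\\
|p_t(x,y)-p^0_t(x,y)|&\le R_t(y-x), & [R_t]_t&\le Ct^\eta.\label{R}
\end{align}
These majorants depend on $m$ only through $c$ and $\epsilon$.

\section{Continuity and smoothness properties. Proof of Propositions~\ref{p1}
and~\ref{p2}}\label{s4}

\begin{proof}[Proof of Proposition~\ref{p1}]
Let $q_m(x,\xi)=\int(1-\cos\xi u)\,m(x,u)\,\mu(du)\in[0,cq(\xi)]$. Then
\[
\Phi_{ws}(x,y)=-\frac1{2\pi}\int_\R q_m(x,\xi)\,e^{-i\xi(y-x)-wsq(\xi)}\,d\xi .
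\]
So $\Phi_{ws}(x,y)$, like $p^0_{ws}(x,y)$, is holomorphic in
$\operatorname{Re}w>0$, and it is Lipschitz in $y$ uniformly in $x$.

Fix $w$ and $t$. Each integrand in \eqref{pw} is continuous in $(x,y)$. Indeed,
$x\mapsto p^0_{ws_0}(x,\cdot)$ is continuous in $L^1$,
$y\mapsto\Phi_{ws_n}(\cdot,y)$ is continuous in the supremum norm, and the factors
between them act boundedly on $B_b$. By Lemma~\ref{gen}, the integrand is at most
$\rho_tC^{n+1}(s_1\cdots s_n)^{\eta-1}$. Hence $p^w_t(x,y)$ is continuous in
$(x,y)$ and bounded by $C\rho_t$.

For fixed times and intermediate points, the product of kernels in \eqref{pw}
satisfies Cauchy's formula in $w$. By \eqref{key} and Fubini's theorem, so does
$p^w_t(x,y)$. For real $w$, the substitution $s_j\mapsto s_j/w$ shows that
$p^w_t=p_{wt}$. Thus
\[
p_{wt}(x,y)=\frac1{2\pi i}\oint_{\partial\mathbb D}
\frac{p^\zeta_t(x,y)}{\zeta-w}\,d\zeta,\qquad \tfrac12<w<\tfrac32 .
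\]
The right-hand side and all its $w$-derivatives are continuous in $(w,x,y)$, which
proves the first assertion. Differentiating $k$ times at $w=1$ gives
\begin{equation}\label{der}
t^k|\partial_t^kp_t(x,y)|\le 2^kk!\,\bar H_t(y-x),\qquad[\bar H_t]_t\le C,
\end{equation}
where $\bar H_t$ is the mean of $H^\zeta_t$ over $\partial\mathbb D$. Let $Q_t$ be
the probability measure with density proportional to
$\bar H_t+\rho_t^{-1}|\bar H_t'|$. Lemma~\ref{gen}(ii) turns \eqref{der} into
\eqref{upper}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p2}]
The kernel $p_t$ is bounded and continuous. By \eqref{H}, its tails in $y$ have
uniformly small integrals for $x$ in a bounded set. So $x\mapsto p_t(x,\cdot)$ is
continuous in $L^1$, and $T_tB_b\subset C_b$. For $f\in C_\infty$ we have
$|T_tf(x)|\le\int H^1_t(v)|f(x+v)|\,dv\to0$ as $|x|\to\infty$. By \eqref{R},
$\|T_tf-S_tf\|_\infty\le Ct^\eta\|f\|_\infty$, so $T_tf\to f$ uniformly as
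$t\to0$. Finally, \eqref{der} gives
$\int|\partial_t^2p_t(x,y)|\,dy\le Ct^{-2}$. By Taylor's formula,
$t\mapsto p_t(x,\cdot)\in L^1$ is continuously differentiable on $(0,\infty)$,
uniformly in $x$.
\end{proof}

\section{Justification procedure. Proof of Theorem~\ref{t2}}\label{s5}

We use the bounded perturbation theorem \cite[Theorems III.1.3 and III.1.10]{EN}.
It states that if $A$ generates a strongly continuous semigroup $S_t$ on a Banach
space and $B$ is bounded, then $A+B$, with the domain of $A$, generates the
strongly continuous semigroup
\begin{equation}\label{DP}
e^{t(A+B)}=S_t+\sum_{n\ge1}\int_{\Sigma_n(t)}S_{s_0}BS_{s_1}\cdots BS_{s_n}\,ds .
\end{equation}

\begin{lemma}\label{markov}
The functions $p_t(x,\cdot)$ are probability densities, $T_{t+s}=T_tT_s$, and
\begin{equation}\label{dynkin}
T_tf=f+\int_0^tT_sLf\,ds,\qquad f\in C^2_\infty .
\end{equation}
\end{lemma}

\begin{proof}
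Since $\int\Delta_ug_t(v)\,dv=0$, we have $\int\Phi_t(x,y)\,dy=0$. Hence
$\int p_t(x,y)\,dy=\int g_t(v)\,dv=1$.

On $L^2(\R)$, $S_t$ is the Fourier multiplier $e^{-tq}$, and its generator $A$
extends $(L(D),C_c^\infty)$. Let $\fL_N$ and $T^N_t$ be built from
$m_N=m\I_{\{|u|>1/N\}}$ in place of $m$, and put $\lambda_N=\nu\{|u|>1/N\}$. Then
\[
\fL_Nf(x)=\int f(x+u)\,m_N(x,u)\,\mu(du)-f(x)\int m_N(x,u)\,\mu(du).
\]
So $\fL_N$ is bounded on $L^2$, with norm at most $2\lambda_N$, and
$\fL_N+\lambda_N$ preserves positivity. Comparing \eqref{pw} with \eqref{DP}, we
see that
\[
T^N_t=e^{t(A+\fL_N)}=e^{-\lambda_Nt}\,e^{t(A+\fL_N+\lambda_N)}.
\]
Thus $T^N_t$ is a semigroup, and it satisfies \eqref{dynkin} for
$f\in C_c^\infty$ with $A+\fL_N$ in place of $L$. It is positive by \eqref{DP}
with $B=\fL_N+\lambda_N$.

Let $N\to\infty$. The majorants of Section~\ref{s3} serve for all $N$. By dominated
convergence the kernels converge pointwise, and then $T^N_t\to T_t$ strongly in
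$L^2$, with norms bounded for $t\le\tau$. For $f\in C_c^\infty$ we also have
$\|\fL f-\fL_Nf\|_2\le\|f''\|_2\int_{|u|\le1/N}u^2\,\nu(du)\to0$. So for such $f$,
the identities $T_{t+s}f=T_tT_sf$ and \eqref{dynkin} hold a.e., and $T_tf\ge0$
a.e.\ if $f\ge0$. All the functions involved are continuous by
Proposition~\ref{p2}, so these relations hold everywhere. This gives $p_t\ge0$ and
the semigroup law. Finally, \eqref{dynkin} extends to $C^2_\infty$, because
$C_c^\infty$ is dense there and $L:C^2_\infty\to B_b$ is bounded.
\end{proof}

\begin{proof}[Proof of statements I and II]
By Lemma~\ref{markov} and Proposition~\ref{p2}, $(T_t)$ is a conservative Feller
semigroup with the strong Feller property. Every conservative Feller semigroup is
the transition semigroup of a c\`adl\`ag strong Markov process
\cite[Theorem 4.2.7]{EK}; call this process $X$. By the Markov property and
\eqref{dynkin}, $f(X_t)-\int_0^tLf(X_s)\,ds$ is a martingale for every
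$f\in C^2_\infty$ and every initial law.
\end{proof}

\subsection{Uniqueness and the generator}

Both parts of statement III follow from one lemma.

\begin{lemma}\label{ann}
Let $\lambda$ be large enough. If a finite signed measure $\pi$ satisfies
$\pi\big((\lambda-L)F\big)=0$ for all $F\in C^2_\infty$, then $\pi=0$.
\end{lemma}

\begin{proof}
For $f\in C^2_\infty$ put $F=\int_0^\infty e^{-\lambda t}S_tf\,dt$. The integral
converges in $C^2_\infty$. The generator of $S_t$ in $C_\infty$ extends
$(L(D),C^2_\infty)$ \cite[Theorem 31.5]{Sa}, so $(\lambda-L(D))F=f$. By
Lemma~\ref{Phi} for $t\le\tau$, and by $S_t=S_\tau S_{t-\tau}$ for $t>\tau$,
\[
\|\fL S_tf\|_\infty\le C(1+t^{\eta-1})\|f\|_\infty .
\]
Hence $\|\fL F\|_\infty\le\frac12\|f\|_\infty$ once $\lambda$ is large. The
hypothesis says that $\pi(f)=\pi(\fL F)$. Taking the supremum over
$\|f\|_\infty\le1$, we get $\|\pi\|\le\frac12\|\pi\|$ in total variation.
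\end{proof}

\begin{proof}[Proof of statement III]
Let $Y$ solve the martingale problem with initial law $\pi_0$. For
$F\in C^2_\infty$ we have
$\mathbb EF(Y_t)=\pi_0(F)+\int_0^t\mathbb E\,LF(Y_s)\,ds$. So the measure
$\pi_\lambda=\int_0^\infty e^{-\lambda t}\,\mathbb P(Y_t\in\cdot)\,dt$ satisfies
$\pi_\lambda((\lambda-L)F)=\pi_0(F)$. By Lemma~\ref{ann}, $\pi_0$ determines
$\pi_\lambda$ for all large $\lambda$. Since $\mathbb EF(Y_t)$ is continuous in
$t$, uniqueness of the Laplace transform shows that $\pi_0$ determines the law of
each $Y_t$. Uniqueness of the one-dimensional laws for every initial law implies
uniqueness for the martingale problem \cite[Theorem 4.4.2]{EK}.

Now let $L(C^2_\infty)\subset C_\infty$, and let $\mathcal A$ be the generator of
$(T_t)$ in $C_\infty$. By \eqref{dynkin}, $\mathcal A$ extends $(L,C^2_\infty)$.
By Lemma~\ref{ann} and the Hahn--Banach theorem, $(\lambda-L)C^2_\infty$ is dense
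in $C_\infty$ for large $\lambda$. Given $F$ in the domain of $\mathcal A$, choose
$F_n\in C^2_\infty$ with $(\lambda-L)F_n\to(\lambda-\mathcal A)F$. Applying
$(\lambda-\mathcal A)^{-1}$ gives $F_n\to F$, and then $LF_n\to\mathcal AF$.
\end{proof}

\subsection{Proof of Proposition~\ref{p3}}

The upper bound follows from \eqref{upper}. For the lower bound, note that
$sq(\xi)\le2$ when $|\xi|\le\rho_s$, so $g_s(0)\ge\rho_s/(\pi e^2)$. Further,
$\|g_s'\|_\infty\le\|g_s''\|_1\le C\rho_s^2$, and
$|p_s-p^0_s|\le Cs^\eta\rho_s$ by \eqref{R} and Lemma~\ref{gen}(ii). Hence there
are $a,t_0>0$ such that
\[
p_s(x,y)\ge a\rho_s\qquad\text{if } s\le t_0\text{ and }|y-x|\le2a/\rho_s .
\]
Fix $N=2^j\ge\tau/t_0$. For $t\le\tau$ put $s=t/N$, so that
$\rho_t\le\rho_s\le K^j\rho_t$. The semigroup law gives $p_t=p_s^{*N}$, at every
point because both sides are continuous in $y$. Restrict the intermediate points
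to $[x-a/\rho_s,x+a/\rho_s]$. For $|y-x|\le aK^{-j}/\rho_t$ this yields
\[
p_t(x,y)\ge(a\rho_s)^N(2a/\rho_s)^{N-1}\ge a^{2N-1}\rho_t .
\]
Since $p_t\ge0$, we may take $d_1=a^{2N-1}$ and $d_2=K^j/a$. \qed

\section{Examples}\label{s6}

Both measures below are taken from \cite{KK}. The function $m$ is any Borel
function satisfying \textbf{A2} and \textbf{A3}.

\begin{example}
Let $\mu(du)=|u|^{-1-a}du$ with $0<a<2$. Then \textbf{A1} holds, $\rho_t$ is a
constant multiple of $t^{-1/a}$, and \eqref{tail} holds with $h(v)=v^{-1-a}$.
Therefore
\[
p_t(x,y)\le C\min\big(t^{-1/a},\ t|y-x|^{-1-a}\big),\qquad t\le1 .
\]
\end{example}

\begin{example}
Let $\mu=\sum_{k\in\mathbb Z}2^{k\theta}
(\delta_{2^{-k\upsilon}}+\delta_{-2^{-k\upsilon}})$ with $0<\theta<2\upsilon$, and
put $a=\theta/\upsilon$. Summing geometric series shows that $q^L(r)$, $q^U(r)$
and $\mu\{|u|>1/r\}$ are all comparable to $r^a$. So \textbf{A1} holds, and
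\eqref{tail} holds with $h(v)=v^{-a}$. For every $a\in(0,2)$ we obtain
\[
p_t(x,y)\le Ct^{-1/a}\min\big(1,\ t|y-x|^{-a}\big),\qquad t\le1 .
\]
\end{example}

\appendix
\section{Appendix. Proof of Theorem~\ref{t3}}

We repeat Section~\ref{s3}, for $w=\tau=1$, with a weighted norm in place of
$\|\cdot\|_1$. Put $\bar h(v)=h(1\vee|v|)$. Monotonicity and doubling give, for
some $M$,
\begin{equation}\label{dbl}
\bar h(v')\le C\bar h(v)\quad\text{if }|v'|\ge|v|/2-1,\qquad\qquad
(1+|v|)^{-M}\le C\bar h(v).
\end{equation}
Fix $t\le1$; no constant will depend on $t$. For a finite signed measure $a$, or
an integrable density, define
\[
\|a\|_h=|a|(\R)+\sup_{v\in\R}\frac{|a|\{u:\ |\rho_tu-v|\le1\}}{\bar h(v)} .
\]
This norm has three properties.
\begin{itemize}
\item[(a)] $\|a*b\|_h\le C\|a\|_h\|b\|_h$. Indeed, if $|\rho_t(u_1+u_2)-v|\le1$,
then one of the numbers $|v-\rho_tu_1|$ and $|v-\rho_tu_2|$ is at least
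$(|v|-1)/2$. In each case, integrate first in the other variable and use
\eqref{dbl}.
\item[(b)] $\|a\|_h\le C|a|(\R)$ if $a$ is supported in $\{|\rho_tu|\le1\}$. With
(a), this shows that translations by such $u$ are uniformly bounded.
\item[(c)] $\|\Lambda_t\|_h\le C$, by $\Lambda_t(\R)\le1$, \eqref{tail},
\eqref{dbl} and the symmetry of $\mu$.
\end{itemize}

Let $s\le t$. The measure $\Lambda_s$ is the sum of $(s/t)\Lambda_t$ and a measure
of mass at most $1$ supported in $\{|\rho_tu|\le1\}$. So $\|\Lambda_s\|_h\le C$,
and by (a) the measure $P$ in \eqref{split}, taken at time $s$, has
$\|P\|_h\le C$. Since $\gamma$ stays bounded in the Schwartz space and
$\rho_s\ge\rho_t$, the function $\rho_s|\gamma^{(j)}(\rho_s\,\cdot)|$ has mass at
most $C_j(1+r)^{-M}$ on $\{|\rho_tu|\ge r\}$. By \eqref{dbl} and (a) we conclude
that $\|g_s^{(j)}\|_h\le C_j\rho_s^j$.

Put $[k]_{s,h}=\|k\|_h+\rho_s^{-1}\|k'\|_h$. By (a), Lemma~\ref{gen}(i) holds for
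these norms with a larger $K$. By (b), the proof of Lemma~\ref{Phi} applies to the
part of $\phi^1_s$ that comes from $|\rho_tu|\le1$. The remaining part is at most
$ct^{-1}(\Lambda_t*|g_s|+|g_s|)$, and the modulus of its derivative has the same
bound with $g_s'$ in place of $g_s$. By (a) and (c),
\[
[\phi^1_s]_{s,h}\le C\big(s^{\eta-1}+t^{-1}\big)\le Ct^{-\eta}s^{\eta-1},
\qquad s\le t .
\]
The calculation \eqref{key} now gives
$[H^{1,n}_t]_{t,h}\le C^{n+1}\Gamma(\eta)^n/\Gamma(n\eta+1)$, so
$[H^1_t]_{t,h}\le C$. By \eqref{H} and the first inequality in
Lemma~\ref{gen}(ii),
\[
p_t(x,y)\le H^1_t(y-x)\le\rho_t\,\bar h\big(\rho_t(y-x)\big)\,[H^1_t]_{t,h}
\le C\rho_t\,\bar h\big(\rho_t(y-x)\big),
\]
which is the required bound. \qed

\end{document}
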